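\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\sh}{\mathscr H}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\red}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{dthm}[lem]{\sc Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{ex}[lem]{\sc Example}
\newtheorem{rmk}[lem]{\sc Remark}
\numberwithin{equation}{section}

\title{Bergman interpolation on finite Riemann surfaces:\\ the critical density at a puncture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
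We characterize the interpolation sequences of weighted $L^p$ Bergman spaces on finite Riemann surfaces with punctures. For $p=2$ and weights that are positively curved at the punctures, Varolin proved that a uniformly separated sequence is interpolating if its density is less than $1$, and only if its density is at most $1$. We give a necessary and sufficient condition, which requires no positivity at the punctures. At the critical density, interpolation is decided by the position of a certain flux relative to the integers and, on surfaces without border, by the cohomology of a line bundle on the compactified surface.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a finite open Riemann surface. Thus $X$ is non-compact, and is obtained by removing finitely many points from a surface $Y$ that is either compact or the interior of a compact bordered surface. Outside a compact set, $X$ is a disjoint union of finitely many \emph{ends}. A \emph{border end} is an annulus $A=\{r_0<|z|<1\}$, with the border at $|z|=1$. A \emph{punctured end} is a punctured disk $\{0<|z|<c\}$, which we view as the half cylinder
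\[
P=\{w=x+iy\in\C/2\pi i\Z\ ;\ x>0\},\qquad w=\log(c/z).
\]
Fix a conformal metric $\omega$ equal to $dx\wedge dy$ on the punctured ends and to $\frac{i\,dz\wedge d\bar z}{2(1-|z|^2)^2}$ on the border ends. Write $\Delta=i\partial\bar\partial$. We consider weights $\psi\in\mathscr C^2(X)$ such that, for some constants $m,M>0$,
\begin{enumerate}
\item[(B)] $m\omega\le\Delta\psi-2\omega\le M\omega$ on each border end, and
\item[(P)] $-M\omega\le\Delta\psi\le M\omega$ on each punctured end.
\end{enumerate}
For $0<p<\infty$ and a closed discrete set $\Gamma\subset X$, let
\[
\sh^p=\Big\{f\in\co(X)\ ;\ \int_X|f|^pe^{-\psi}\omega<\infty\Big\},\qquad
\ell^p(\Gamma)=\Big\{v:\Gamma\to\C\ ;\ \sum_{\gamma\in\Gamma}|v(\gamma)|^pe^{-\psi(\gamma)}<\infty\Big\}.
\]
We call $\Gamma$ an \emph{interpolation sequence} if every element of $\ell^p(\Gamma)$ is the restriction of an element of $\sh^p$.

Varolin \cite[Theorem 1]{V2} studied this problem for $p=2$, with (P) replaced by the stronger hypothesis
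\begin{enumerate}
\item[(P+)] $m\omega\le\Delta\psi\le M\omega$ on each punctured end.
\end{enumerate}
He showed that uniform separation together with upper density $<1$ is sufficient, and that uniform separation together with upper density $\le1$ is necessary. Sequences of density $1$ at a puncture were left undecided.

To decide them, we attach a function of one variable to each punctured end $P$. Write $x_\gamma=\re\gamma$ for $\gamma\in\Gamma\cap P$, and define the \emph{potential} $U$ and the \emph{flux} $\Phi$ by
\[
U(x)=\frac1{2\pi p}\int_0^{2\pi}\psi(x+iy)\,dy-\sum_{\gamma\in\Gamma\cap P}(x-x_\gamma)^+,\qquad \Phi=U'\quad\text{(right derivative)}.
\]
The increments of the flux compare curvature with the number of points:
\[
\Phi(b)-\Phi(a)=\frac1{p\pi}\int_{a<x\le b}\Delta\psi-\#\{\gamma\in\Gamma\cap P\ ;\ a<x_\gamma\le b\}.
\]
Finally, set
\[
\rho_n(x)=e^{p(nx-U(x))}\quad(n\in\Z),\qquad
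\nu_P=\sup\Big\{n\in\Z\ ;\ \int_0^\infty\rho_n\,dx<\infty\Big\}\in\Z\cup\{\pm\infty\}.
\]
Our main result is the following.

\begin{thm}\label{main}
Let $\psi$ satisfy {\rm(B)} and {\rm(P)}. Let $0<p<\infty$, with $p\ge1$ if $X$ has a border. An infinite closed discrete set $\Gamma\subset X$ is an interpolation sequence if and only if the following four conditions hold.
\begin{enumerate}
\item[(i)] $\Gamma$ is uniformly separated with respect to $\omega$.
\item[(ii)] At each border end $A$, the upper density $D_A^+$ is less than $1$.
\item[(iii)] At each punctured end $P$ we have $\nu_P>-\infty$, and there is a constant $K$ such that
\[
\min\Big(\int_0^{x_\gamma}\rho_n\,dx,\ \int_{x_\gamma}^\infty\rho_n\,dx\Big)\le K\rho_n(x_\gamma)\qquad\text{for all }n\in\Z,\ \gamma\in\Gamma\cap P.
\]
\item[(iv)] If $Y$ is compact and every $\nu_P$ is finite, then $H^1(Y,L_\Gamma)=0$.
\end{enumerate}
\end{thm}

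\noindent Some of the terms need explanation.

\begin{enumerate}
\item[(a)] The number $D_A^+$ is the usual hyperbolic upper density. It is recalled in Section \ref{border}.

\item[(b)] In (iv), $L_\Gamma$ is the sheaf on $Y$ of holomorphic functions on $X$ that vanish on $\Gamma$ and are $p$-integrable against $e^{-\psi}\omega$ near the punctures. We shall see that it is a line bundle of degree
\[
\deg L_\Gamma=\sum_P\nu_P-\#\Big(\Gamma-\bigcup_PP\Big).
\]
If $Y$ has genus $g$, then (iv) holds when $\deg L_\Gamma>2g-2$ and fails when $\deg L_\Gamma<g-1$.

\item[(c)] The spaces in \cite{V2} are defined with a weight $\varphi$ and the Poincar\'e metric of $X$, and the data carry an area factor. In the adapted coordinates of that paper, take $\psi=\varphi+2\log\log|z|^{-2}$ near the punctures and $\psi=\varphi$ near the border. By \cite[\S3.2 and \S4.1]{V2} those spaces are then $\sh^2$ and $\ell^2(\Gamma)$, with equivalent norms. After shrinking the ends, the hypotheses there become (B) and (P+).

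\item[(d)] Sufficiency also holds for finite $\Gamma$. In particular, under (P+) every finite set is an interpolation sequence.
\end{enumerate}

For positively curved weights, condition (iii) has a geometric form. Denote the forward and backward averages of the flux by
\[
\Phi_R^+(s)=\frac1R\int_s^{s+R}\Phi\,dx,\qquad\Phi_R^-(s)=\frac1R\int_{s-R}^s\Phi\,dx.
\]

\begin{thm}\label{flux}
Assume {\rm(P+)}, and let $\Gamma$ be uniformly separated. Then condition {\rm(iii)} at the end $P$ is equivalent to the following.
\begin{enumerate}
\item[(F)] There are $R,\ve>0$ such that, for all sufficiently large $s$, no integer $n$ satisfies
\[
\Phi_R^+(s)-\ve\le n\le\Phi_R^-(s)+\ve.
\]
\end{enumerate}
\end{thm}

Informally, the averaged flux may rise through an integer, but it may neither fall through an integer nor linger at one. Between consecutive integers it is unrestricted. Compare this with the density at the puncture,
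\[
D_P^+=\limsup_{R\to\infty}\ \sup_{a\ge0}\ \frac{p\pi\,\#\{\gamma\in\Gamma\cap P\ ;\ a<x_\gamma\le a+R\}}{\int_{a<x\le a+R}\Delta\psi}.
\]
(This is the density of \cite{V2}, written with averages over cylinders in place of disks in the universal cover.) The density involves only increments of $\Phi$. Replacing $\psi$ by $\psi+ptx$ leaves the curvature unchanged but adds the constant $t$ to $\Phi$, and (F) detects $t$ modulo $\Z$.

\begin{cor}\label{dens}
Assume {\rm(P+)}, and let $\Gamma$ be uniformly separated.
\begin{enumerate}
\item[(a)] If {\rm(F)} holds, there is a constant $C$ such that
\[
\#\{\gamma\in\Gamma\cap P\ ;\ a<x_\gamma\le b\}\le\frac1{p\pi}\int_{a<x\le b}\Delta\psi+C\qquad\text{for all }0\le a<b.
\]
In particular $D_P^+\le1$.
\item[(b)] $D_P^+<1$ if and only if {\rm(F)} holds for all of the weights $\psi+ptx$, $t\in\R$. In that case $\nu_P=+\infty$.
\end{enumerate}
\end{cor}

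These statements contain \cite[Theorem 1]{V2}. They also show that its sufficient condition describes exactly the sequences that remain interpolating under all such changes of weight. No condition on $\Gamma$ and the curvature of the weight in the ends alone can characterize interpolation (Example \ref{ex1}).

The case of the disk goes back to Seip \cite{S}, Berndtsson and Ortega-Cerd\`a \cite{BO}, and Ortega-Cerd\`a and Seip \cite{OS}. We use it as a known result. Ortega-Cerd\`a \cite{O} treated surfaces without punctures, and the strategy of working one end at a time is his. Cylindrical ends were introduced into the problem in \cite{V1,V2}.

The closest work at the critical density concerns small Fock spaces, which correspond to radial weights on $\C$ or $\C^*$. Borichev and Lyubarskii \cite{BL} found that these spaces have \emph{complete} interpolating sequences, those for which the interpolant is unique. In particular, strict density cannot be necessary at a puncture. For the weight $\alpha\log^2|z|$, complete interpolating sequences were characterized by Baranov, Dumont, Hartmann and Kellay \cite{BDHK}, and for general $p$ by Omari \cite{Om} and Mironov \cite{Mi}. Kellay and Omari \cite{KO} extended the characterization to a class of regular radial weights. For sequences that are not complete, \cite{BDHK} and \cite{KO} give density conditions with the same gap as in \cite{V2}. Theorems \ref{main} and \ref{flux} close this gap for the weight $\alpha\log^2|z|$ (Example \ref{fock}), and they require neither radial symmetry nor genus zero. When the curvature tends to $0$, \cite{KO} normalizes the data by the norms of point evaluations. That is a different problem, which we do not treat.

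Several of our tools have precedents. The canonical product estimate and the use of Lagrange series come from the papers on small Fock spaces just cited. Condition (iii) is modeled on Muckenhoupt's criterion for Hardy's inequality \cite{Mu}; conditions of that type were used for lacunary interpolation by Belov, Mengestie and Seip \cite{BMS}. The integers in (F) play the role of the exceptional weights of Lockhart and McOwen \cite{LM}. Corollary \ref{dens}(b) is an interpolation counterpart of a sampling theorem of Belov and Mironov \cite{BM}.

Section \ref{background} contains a normalization of the weight and a gluing lemma. Sections \ref{border} and \ref{puncture} treat the two kinds of ends, and the latter includes the proofs of Theorem \ref{flux} and Corollary \ref{dens}. Theorem \ref{main} is proved in Section \ref{general}. Section \ref{examples} gives examples.

\section{Background}\label{background}

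We write $\Psi=\psi/p$ and $\|f\|_W^p=\int_W|f|^pe^{-\psi}\omega$. The ends are chosen with disjoint closures and with inner boundary circles that miss $\Gamma$. We also assume that the coordinate of each punctured end, and the bound (P), extend to $P'=\{x>-1\}$. Constants denoted by $C$, or implicit in $\asymp$, never depend on $n\in\Z$ or on a point of $\Gamma$.

\subsection{Weights with bounded Laplacian on a cylinder}

On $\C/2\pi i\Z$, let $|w|$ be the distance to $0$, and put $G(w)=\log|1-e^{-|x|+iy}|$. Then
\begin{equation}\label{green}
\log|1-e^w|=x^++G(w)\qquad\text{and}\qquad|G(w)-\log\min(1,|w|)|\le Ce^{-|x|}.
\end{equation}
Let $\Psi_0(x)$ be the mean of $\Psi$ over the circle $\{\re w=x\}$. By (P), $\Psi_0''$ is bounded.

\begin{lem}\label{radial}
There is $h\in\co(P')$ such that $\Psi-\Psi_0-\re h$ is bounded on $P'$.
\end{lem}

\begin{proof}
Let $\beta=(\partial_x^2+\partial_y^2)(\Psi-\Psi_0)$ on $P'$, and let $\beta=0$ on the rest of the cylinder. Then $\beta$ is bounded and has mean zero on every circle. By \eqref{green}, $G$ is integrable, and $(\partial_x^2+\partial_y^2)G$ is $2\pi\delta_0$ minus arc length on $\{x=0\}$. Hence $u=\frac1{2\pi}G*\beta$ is bounded and continuous, has mean zero on every circle, and satisfies $(\partial_x^2+\partial_y^2)u=\beta$. The harmonic function $\Psi-\Psi_0-u$ has vanishing circular means, so its conjugate is single-valued.
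\end{proof}

Let $\zeta\in P$. On the disk $|w-\zeta|<1$ we have $\Psi=\re H+O(1)$, where
\[
H(w)=h(w)+\Psi_0(\re\zeta)+\Psi_0'(\re\zeta)(w-\zeta).
\]
For $f$ holomorphic on this disk, the sub-mean value inequality for $|fe^{-H}|^p$ gives
\begin{equation}\label{bergman}
|f(w)|e^{-\Psi(w)}\le C\|f\|_{\{|\cdot-\zeta|<1\}},\qquad|w-\zeta|\le\tfrac12.
\end{equation}
Cauchy's estimate for $fe^{-H}$ then gives
\begin{equation}\label{schwarz}
|f(\zeta)|e^{-\Psi(\zeta)}\le C|\zeta-\zeta'|\,\|f\|_{\{|\cdot-\zeta|<1\}}\qquad\text{if }f(\zeta')=0\text{ and }|\zeta-\zeta'|<\tfrac14.
\end{equation}

\subsection{Admissible ends}

\begin{defn}
An end $W$ is \emph{admissible} for $\Gamma$ if
\begin{enumerate}
\item[(A1)] every element of $\ell^p(\Gamma\cap W)$ is the restriction of some $F_W\in\co(W)$ with $\|F_W\|_W<\infty$, and
\item[(A2)] some $E_W\in\co(W)$, not identically zero, vanishes on $\Gamma\cap W$ and satisfies $\|E_W\|_W<\infty$. \red
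\end{enumerate}
\end{defn}

\begin{lem}\label{dual}
Let $\Gamma$ be a non-empty interpolation sequence. Then there are functions $f_\gamma\in\sh^p$, $\gamma\in\Gamma$, with
\[
f_\gamma(\gamma)=e^{\Psi(\gamma)},\qquad f_\gamma|_{\Gamma-\{\gamma\}}=0,\qquad\|f_\gamma\|_X\le C.
\]
Moreover, every end is admissible.
\end{lem}

\begin{proof}
The space $\{f\in\sh^p\ ;\ f|_\Gamma\in\ell^p(\Gamma)\}$ is complete in the graph quasi-norm, and restriction maps it onto $\ell^p(\Gamma)$. The open mapping theorem, which holds for complete metrizable vector spaces, gives the $f_\gamma$. For (A1), extend the data by zero. For (A2), fix $\gamma\in\Gamma$, and take $E_W=f_\gamma$ if $\gamma\notin W$ and $E_W=(z-z(\gamma))f_\gamma$ if $\gamma\in W$.
\end{proof}

\subsection{Gluing}\label{gluing}

We use the following classical facts \cite{Fo}. If $L$ is a holomorphic line bundle on a Riemann surface $S$, then $H^1(S,L)=0$ when $S$ is non-compact, and also when $S$ is compact of genus $g$ and $\deg L>2g-2$. If $S$ is compact, then $H^1(S,L)$ is dual to $H^0(S,T_S^*\otimes L^{-1})$.

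Suppose that all ends are admissible, and choose functions $E_W$ as in (A2). Admissibility passes to smaller ends, so we may assume that $E_W$ has no zeros in a thin open collar $V_W\subset W$ along the inner boundary of $W$. Let $X_0$ be the union of these collars with the complement of the ends. Enlarge each end $W$ to a surface $\widetilde W$, by filling in the puncture or by attaching the ring $\{1\le|z|<2\}$. Let $S=X_0\cup\bigcup\widetilde W$. Thus $S=Y$ if $X$ has no border, and $S$ is non-compact otherwise.

Define a line bundle $L\to S$ as follows. Over $X_0$, its sections are the holomorphic functions that vanish on the finite set $\Gamma\cap X_0$. Over $\widetilde W$ it is trivial, with a frame that is identified with the function $E_W$ on $V_W$.

\begin{lem}\label{glue}
If $H^1(S,L)=0$, then $\Gamma$ is an interpolation sequence.
\end{lem}

\begin{proof}
Given $v\in\ell^p(\Gamma)$, choose functions $F_W$ as in (A1), and $F_0\in\co(X_0)$ equal to $v$ on $\Gamma\cap X_0$. The differences $F_W-F_0$ on the collars form a \v Cech cocycle with values in $L$. This cocycle is a coboundary. So there are $u_W\in\co(\widetilde W)$, and $u_0\in\co(X_0)$ vanishing on $\Gamma\cap X_0$, such that
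\[
F_W-u_WE_W=F_0-u_0\quad\text{on }V_W.
\]
The two sides define a function $F\in\co(X)$ with $F|_\Gamma=v$. Since $W-V_W$ is relatively compact in $\widetilde W$, the function $u_W$ is bounded on $W-V_W$. Hence $F\in\sh^p$.
\end{proof}

\section{Interpolation near a border curve}\label{border}

Let $\phi_z(\zeta)=\frac{z-\zeta}{1-\bar z\zeta}$. In this section $\omega$ also denotes the Poincar\'e metric of $\D$.

\begin{dthm}\label{disk}
Let $1\le p<\infty$, and let $\psi\in\mathscr C^2(\D)$ satisfy $m\omega\le\Delta\psi-2\omega\le M\omega$ on $\D$. Then $\Gamma\subset\D$ is an interpolation sequence if and only if it is uniformly separated and
\[
D_\psi^+(\Gamma):=\limsup_{r\to1}\ \sup_{z\in\D}\ \frac{p\pi\sum_{\gamma\in\Gamma,\ 1/2<|\phi_z(\gamma)|<r}\log\frac{r^2}{|\phi_z(\gamma)|^2}}{\int_{|\phi_z|<r}\log\frac{r^2}{|\phi_z|^2}\,(\Delta\psi-2\omega)}<1.
\]
\end{dthm}

For $p=2$ this is \cite[Theorem 2.1]{V2}, which rests on \cite{S,BO,OS}. For general $p$ it is the case of one-point clusters in Luecking's results \cite[\S\S3--4]{L}, applied to the weight $\frac1p(\psi+\log(1-|z|^2))$. Luecking uses a smoothed counting function, but for uniformly separated sets the smoothing changes the numerator only by a bounded amount.

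Let $A$ be a border end of $X$, viewed as a subset of $\D$. Take a smooth cutoff $\chi$ that vanishes on a neighborhood of $\D-A$ and equals $1$ near $|z|=1$. For large $C$, the weight $\hat\psi=\chi\psi+C|z|^2$ satisfies the hypothesis of Theorem \ref{disk}, with new constants, and $\hat\psi-\psi$ is bounded on $A$. We define
\[
D_A^+=D_{\hat\psi}^+(\Gamma\cap A).
\]
A different choice of $\chi$ and $C$ changes the curvature by $o(\omega)$ at the border, and so does not affect the density.

\begin{prop}\label{borderprop}
Let $p\ge1$. The end $A$ is admissible if and only if $\Gamma\cap A$ is uniformly separated and $D_A^+<1$.
\end{prop}

\begin{proof}
The annulus $A$ is the only end of $\D$, and admissibility means the same for $\psi$ and for $\hat\psi$. If $A$ is admissible, apply Lemma \ref{glue} to the surface $\D$, for which $S$ is non-compact. It shows that $\Gamma\cap A$ is an interpolation sequence for $\hat\psi$, and Theorem \ref{disk} applies. The converse follows from Theorem \ref{disk} and Lemma \ref{dual}. (If $\Gamma\cap A$ is empty, apply them to a one-point set.)
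\end{proof}

\section{Interpolation near a puncture}\label{puncture}

Fix a punctured end $P$. In this section we write $\Gamma$ for $\Gamma\cap P$ and $\nu$ for $\nu_P$. Choose $\delta\in(0,1)$ with $x_\gamma>\delta$ for all $\gamma\in\Gamma$, and set
\[
I_n^-(s)=\int_0^s\rho_n\,dx,\qquad I_n^+(s)=\int_s^\infty\rho_n\,dx,\qquad I_n=\min(I_n^-,I_n^+).
\]
The inequality in (iii) reads $I_n(x_\gamma)\le K\rho_n(x_\gamma)$. Since $\rho_n(x)/\rho_n(s)=e^{pn(x-s)}e^{p(U(s)-U(x))}$, for fixed $s>0$ the ratio $I_n^+(s)/\rho_n(s)$ is non-decreasing in $n$. The ratio $I_n^-(s)/\rho_n(s)$ decreases from $\infty$ to $0$ as $n$ runs through $\Z$.

\subsection{The generating function}

In this subsection $\Gamma$ is uniformly separated. Each unit interval then contains a bounded number of the $x_\gamma$, so
\begin{equation}\label{osc}
|\Phi(x)-\Phi(s)|\le C(1+|x-s|).
\end{equation}
Consequently, on an interval of length $R$ the function $\log\rho_n$ is within $C_R$ of an affine function, uniformly in $n$. Exponentials of affine functions are convex, so there is $\kappa\ge1$ with
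\begin{equation}\label{window}
\rho_n(s)\le\kappa\int_{s-\delta}^{s+\delta}\rho_n\,dx\qquad(s\ge\delta),
\end{equation}
and
\begin{equation}\label{between}
\rho_n(x)\le C_R\max(\rho_n(s),\rho_n(s+R))\qquad(0\le s\le x\le s+R).
\end{equation}
With $h$ as in Lemma \ref{radial}, define
\[
E(w)=e^{h(w)}\prod_{\gamma\in\Gamma}(1-e^{w-\gamma}),\qquad d(w)=\min(1,\operatorname{dist}(w,\Gamma)).
\]
The product converges because $\sum e^{-x_\gamma}<\infty$.

\begin{lem}\label{gen}
On $P$ we have $|E|e^{-\Psi}\asymp d\,e^{-U(x)}$. For $\gamma\in\Gamma$ we have $|E'(\gamma)|e^{-\Psi(\gamma)}\asymp e^{-U(x_\gamma)}$.
\end{lem}

\begin{proof}
By \eqref{green} and uniform separation,
\[
\sum_\gamma\log|1-e^{w-\gamma}|=\sum_\gamma(x-x_\gamma)^++\log d(w)+O(1).
\]
Together with Lemma \ref{radial}, this proves the first estimate. The second follows by letting $w\to\gamma$.
\end{proof}

The next lemma reduces the problem to one real variable.

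\begin{lem}\label{coef}
Let $s\ge0$, and let $f$ be holomorphic on $\{x>s-1\}$. For $x>s$ different from all $x_\gamma$, set
\[
c_n(x)=\frac1{2\pi}\int_0^{2\pi}\frac{f(x+iy)}{E(x+iy)}e^{-n(x+iy)}\,dy.
\]
Then $\int_s^\infty|c_n|^p\rho_n\,dx\le C\|f\|^p_{\{x>s-1\}}$.
\end{lem}

\begin{proof}
Let $J(x)=\|f\|_{\{|\re w-x|<1\}}$. By \eqref{bergman} and Lemma \ref{gen}, on the circle $\{\re w=x\}$ we have $|f/E|e^{-U(x)}\le CJ(x)/d$. Also
\[
\int_0^{2\pi}\frac{dy}{d(x+iy)}\le C\,l(x),\qquad\text{where }l(x)=1+\sum_\gamma\log^+\frac1{|x-x_\gamma|}.
\]
Therefore $|c_n|^p\rho_n\le CJ^pl^p$. The integrals of $l^p$ over intervals of length $2$ are uniformly bounded, and Fubini's theorem finishes the proof.
\end{proof}

\begin{lem}\label{germ}
Let $f$ be holomorphic near the puncture and vanish at the points of $\Gamma$ there. Then $f$ has finite norm near the puncture if and only if the Laurent expansion $f/E=\sum c_ne^{nw}$ has $c_n=0$ for all $n>\nu$, provided $\nu<+\infty$. For any value of $\nu$, condition {\rm(A2)} is equivalent to $\nu>-\infty$, and $E_P=Ee^{nw}$ satisfies {\rm(A2)} for each integer $n\le\nu$.
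\end{lem}

\begin{proof}
The functions $c_n(x)$ of Lemma \ref{coef} are the constants $c_n$ for large $x$. If $f$ has finite norm, that lemma forces $c_n=0$ for $n>\nu$. In particular $f\equiv0$ if $\nu=-\infty$. On the other hand, Lemma \ref{gen} gives $\|Ee^{nw}\|_P^p\le C\int_0^\infty\rho_n\,dx$, which is finite for $n\le\nu$. Finally, if $\nu$ is finite and $c_n=0$ for $n>\nu$, then $f/(Ee^{\nu w})$ is bounded near the puncture.
\end{proof}

\subsection{Sufficiency}

\begin{prop}\label{suff}
If $\Gamma$ is uniformly separated and {\rm(iii)} holds, then $P$ is admissible.
\end{prop}

\begin{proof}
Lemma \ref{germ} gives (A2), so we must prove (A1). Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ so that the numbers $x_j=x_{\gamma_j}$ are non-decreasing, and put $x_0=0$. We may assume $K\ge1$.

\smallskip
\emph{Step 1: Lagrange functions.} Let $k_j$ be the least integer $n$ for which $I_n^-(x_j)\le K\rho_n(x_j)$. By minimality and (iii), $I_n^+(x_j)\le K\rho_n(x_j)$ for $n=k_j-1$. Hence the function
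\[
\lambda_j(x)=\begin{cases}\rho_{k_j}(x)/\rho_{k_j}(x_j),&0\le x\le x_j,\\ \rho_{k_j-1}(x)/\rho_{k_j-1}(x_j),&x\ge x_j\end{cases}
\]
has integral at most $2K$. Define
\[
\Lambda_j(w)=e^{\Psi(\gamma_j)}\,\frac{E(w)}{E'(\gamma_j)}\,\frac{e^{k_j(w-\gamma_j)}}{e^{w-\gamma_j}-1}.
\]
This function is holomorphic on $P$, equals $e^{\Psi(\gamma_j)}$ at $\gamma_j$, and vanishes on the rest of $\Gamma$. By \eqref{green} we have $|e^{w-\gamma_j}-1|\ge C^{-1}e^{(x-x_j)^+}d(w)$. Lemma \ref{gen} therefore gives
\begin{equation}\label{lagr}
|\Lambda_j(w)|^pe^{-\psi(w)}\le C\lambda_j(x).
\end{equation}
If $\Gamma$ is finite, the proof is complete. From now on $\Gamma$ is infinite.

\smallskip
\emph{Step 2: Decay.} We claim that there is $\theta\in(0,1)$ such that
\begin{equation}\label{decay}
\int_{x_i}^{x_{i+1}}\lambda_j\,dx\le C\theta^{|i-j|}\qquad(i\ge0,\ j\ge1).
\end{equation}
Choose an integer $Q$ with $x_{i+Q}\ge x_i+2\delta$ for all $i\ge1$, and let $\theta_0=K^2\kappa^2/(1+K^2\kappa^2)$.

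First take $n=k_j-1$ and $i\ge j+Q$. By \eqref{window},
\[
I_n^+(x_i)\le I_n^+(x_j)\le K\rho_n(x_j)\le K\kappa I_n^-(x_i).
\]
Thus $I_n^+(x_i)\le K\kappa I_n(x_i)$. Applying (iii) and \eqref{window} at $x_i$, we get
\[
I_n^+(x_i+\delta)\le I_n^+(x_i)\le K^2\kappa\rho_n(x_i)\le K^2\kappa^2\big(I_n^+(x_i-\delta)-I_n^+(x_i+\delta)\big).
\]
That is, $I_n^+(x_i+\delta)\le\theta_0I_n^+(x_i-\delta)$. For $i=j+Q,\dots,j+lQ$ the intervals $(x_i-\delta,x_i+\delta)$ are disjoint and lie between $x_j$ and $x_{j+(l+1)Q}$. Hence
\[
I_n^+(x_{j+(l+1)Q})\le\theta_0^lI_n^+(x_j)\le K\theta_0^l\rho_n(x_j).
\]
This proves \eqref{decay} for $i\ge j$, with $\theta=\theta_0^{1/Q}$.

Now take $n=k_j$ and $1\le i\le j-Q$. Then
\[
I_n^-(x_i)\le I_n^-(x_j)\le K\rho_n(x_j)\le K\kappa I_n^+(x_i),
\]
and the same computation gives $I_n^-(x_i-\delta)\le\theta_0I_n^-(x_i+\delta)$. Therefore $I_n^-(x_{j-(l+1)Q})\le K\theta_0^l\rho_n(x_j)$ whenever $j-(l+1)Q\ge1$. This proves \eqref{decay} for $i<j$.

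\smallskip
\emph{Step 3: Summation.} Write the data as $v(\gamma_j)=b_je^{\Psi(\gamma_j)}$ with $\sum|b_j|^p<\infty$, and let $F=\sum b_j\Lambda_j$. For finite sums we claim that $\|F\|_P^p\le C\sum|b_j|^p$. If $p\le1$, this follows from \eqref{lagr} and the subadditivity of $t\mapsto t^p$. If $p>1$, then \eqref{lagr}, \eqref{decay} and Minkowski's inequality give
\[
\|F\|_{\{x_i<x<x_{i+1}\}}\le C\sum_j\theta^{|i-j|/p}|b_j|,
\]
and the claim follows from Young's inequality on $\Z$. So the full series converges in norm, hence locally uniformly on $P$, and $F|_\Gamma=v$.
\end{proof}

\subsection{Necessity}

\begin{prop}\label{nec}
Suppose that for each $\gamma\in\Gamma$ there is $f_\gamma\in\co(P')$ with $f_\gamma(\gamma)=e^{\Psi(\gamma)}$, $f_\gamma|_{\Gamma-\{\gamma\}}=0$ and $\|f_\gamma\|_{P'}\le C$. Then $\Gamma$ is uniformly separated, and there is $K$ such that $I_n(x_\gamma)\le K\rho_n(x_\gamma)$ for all $n$ and $\gamma$.
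\end{prop}

\begin{proof}
Uniform separation follows from \eqref{schwarz} applied to $f_\gamma$. Thus $E$ is defined, and the only singularity of $f_\gamma/E$ in $P$ is a simple pole at $\gamma$. The coefficient $c_n(x)$ of Lemma \ref{coef} is therefore a constant $c^-$ for $x<x_\gamma$ and a constant $c^+$ for $x>x_\gamma$. By the residue theorem and Lemma \ref{gen},
\[
|c^+-c^-|=\frac{e^{\Psi(\gamma)-nx_\gamma}}{|E'(\gamma)|}\asymp\rho_n(x_\gamma)^{-1/p}.
\]
So at least one of $|c^-|^p$ and $|c^+|^p$ is $\ge C^{-1}/\rho_n(x_\gamma)$. On the other hand, Lemma \ref{coef} gives $|c^\pm|^pI_n^\pm(x_\gamma)\le C$, with the convention $0\cdot\infty=0$. The inequality follows.
\end{proof}

\subsection{Positively curved weights}

Given $R,\ve>0$, put $\tau=e^{-p\ve R}$. Consider the two alternatives
\begin{align*}
(\mathrm{right})&\qquad\rho_n(s+R)<\tau\rho_n(s),&&\text{equivalently}\quad\Phi_R^+(s)>n+\ve,\\
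(\mathrm{left})&\qquad\rho_n(s-R)<\tau\rho_n(s),&&\text{equivalently}\quad\Phi_R^-(s)<n-\ve.
\end{align*}
Condition (F) says that, for all $n$ and all $s\ge s_0$, at least one of them holds. We take $s_0\ge R$. For a given $n$, (right) at $s$ is incompatible with (left) at $s+R$. So under (F), the alternative (right) propagates from $s$ to $s+R$, and (left) propagates from $s$ to $s-R$ as long as $s-R\ge s_0$.

\subsubsection{Proof that {\rm(F)} implies {\rm(iii)}}

This direction uses only (P). Let $s\ge s_0$.

If (right) holds at $s$, then $\rho_n(s+lR)\le\tau^l\rho_n(s)$ for all $l\ge0$. By \eqref{between}, $I_n^+(s)\le C\rho_n(s)$. Since (right) holds at $s_0$ for all sufficiently negative $n$, we also obtain $\nu>-\infty$.

If (left) holds at $s$, it propagates down to a point $s'\in[s_0,s_0+R)$. By \eqref{between},
\[
\int_{s'}^s\rho_n\,dx\le C\rho_n(s),\qquad\rho_n(s')\le\rho_n(s).
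\]
Moreover $n>\Phi_R^-(s')\ge-C$. Hence $(\log\rho_n)'=p(n-\Phi)\ge-C$ on $[0,s']$, and so $I_n^-(s')\le C\rho_n(s')$. Thus $I_n^-(s)\le C\rho_n(s)$.

Only the finitely many points with $x_\gamma<s_0$ remain. Fix an integer $n_0\le\nu$. By monotonicity in $n$, at such a point $I_n^+/\rho_n$ is bounded for $n\le n_0$, and $I_n^-/\rho_n$ is bounded for $n\ge n_0$. \qed

\subsubsection{Proof that {\rm(iii)} implies {\rm(F)}}

We first show that there is $K'$ with
\begin{equation}\label{everywhere}
I_n(s)\le K'\rho_n(s)\qquad\text{for all }s>0,\ n\in\Z.
\end{equation}
Let $s$ lie in a component $(a,b)$ of $(0,\infty)-\{x_\gamma\}$. By (P+), $(\log\rho_n)''\le-2m$ on $(a,b)$. If $\rho_n'(s)\le0$, then $\rho_n(x)\le\rho_n(s)e^{-m(x-s)^2}$ for $s\le x\le b$, and so
\[
I_n(s)\le I_n(b)+\int_s^b\rho_n\,dx\le(K+C)\rho_n(s).
\]
(The term $I_n(b)$ is absent when $b=\infty$.) If $\rho_n'(s)>0$, argue in the same way on $[a,s]$, using $I_n(0)=0$ when $a=0$. This proves \eqref{everywhere}.

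Now let $R\ge1$ and $s\ge R+1$. Suppose that $I_n^+(s)\le I_n^-(s)$. The same inequality then holds on $[s,\infty)$, where \eqref{everywhere} becomes $I_n^+\le-K'(I_n^+)'$. Integrating, and using \eqref{window}, we find
\[
\rho_n(s+R)\le\kappa I_n^+(s+R-\delta)\le\kappa K'e^{-(R-1)/K'}\rho_n(s).
\]
If instead $I_n^-(s)<I_n^+(s)$, then $I_n^-\le K'(I_n^-)'$ on $(0,s]$, and we get the same bound for $\rho_n(s-R)$. Taking $\ve=1/(2pK')$, we have proved a uniform version of (F):
\begin{equation}\label{uniform}
\text{there are }\ve,R_0>0\text{ such that (right) or (left) holds for all }n\in\Z,\ R\ge R_0,\ s\ge R+1.
\end{equation}
This completes the proof of Theorem \ref{flux}. \qed

\subsubsection{Proof of Corollary \ref{dens}}

(a) Let $a\ge s_0$, and choose the integer $n$ with $\Phi_R^-(a)-1\le n<\Phi_R^-(a)$. Then (left) fails at $a$, so (right) holds at $a+lR$ for every $l\ge0$. That is, $\Phi_R^+(a+lR)>n$. By \eqref{osc}, $\Phi(b)\ge\Phi(a)-C$ for all $b\ge a$. Enlarging $C$ removes the restriction $a\ge s_0$. This is the asserted inequality.

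(b) By (P+) and \eqref{osc}, $D_P^+<1$ if and only if there are $c,C>0$ with
\begin{equation}\label{growth}
\Phi(b)-\Phi(a)\ge c(b-a)-C\qquad(0\le a\le b).
\end{equation}
If \eqref{growth} holds, then $\Phi\to+\infty$, so $\nu=+\infty$. Also $\Phi_R^+-\Phi_R^-\ge cR-C>1$ for large $R$, so (F) holds with $\ve=1/2$ for every $\Phi+t$.

Conversely, suppose that (F) holds for every $\Phi+t$. By the two implications above, \eqref{uniform} holds for $\Phi+t$ with some constants $\ve_t$ and $R_t$. It then holds for $\Phi+t'$ with $\ve_t/2$ and $R_t$ whenever $|t'-t|<\ve_t/2$. By compactness, a single pair $\ve,R$ serves for all $t\in[0,1]$. So for $s\ge R+1$, no real number lies between $\Phi_R^+(s)-\ve$ and $\Phi_R^-(s)+\ve$ in the sense of (F). This means that
\[
\Phi_R^-(s+R)=\Phi_R^+(s)>\Phi_R^-(s)+2\ve.
\]
Iterating and using \eqref{osc}, we obtain \eqref{growth}. \qed

\section{Interpolation on a general finite Riemann surface}\label{general}

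Since $\Gamma$ is closed and discrete, it is uniformly separated if and only if its intersection with each end is.

\subsection{The line bundle $L_\Gamma$}

Suppose that $Y$ is compact, that $\Gamma$ is uniformly separated, and that every $\nu_P>-\infty$. Choose integers $n_P\le\nu_P$. In Subsection \ref{gluing}, take $E_P=Ee^{n_Pw}$ and $V_P=\{0<x<\delta\}$, where $E$ is the generating function of the end $P$. Then the resulting bundle $L$ has degree
\begin{equation}\label{degree}
\deg L=\sum_Pn_P-\#(\Gamma\cap X_0).
\end{equation}
Indeed, on $V_P$ we have $|e^{w-\gamma}|<1$ for all $\gamma\in\Gamma\cap P$, so $E$ has a holomorphic logarithm there. Replacing $E$ by $e^{t\log E}$, $0\le t\le1$, deforms $L$ into the bundle of the divisor $\sum n_Pq_P-\sum_{\gamma\in\Gamma\cap X_0}\gamma$, where $q_P$ is the puncture of $P$.

If every $\nu_P$ is finite and $n_P=\nu_P$, then Lemma \ref{germ} identifies the sheaf of sections of $L$ with $L_\Gamma$. This justifies remark (b) of the introduction.

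\subsection{Necessity}

Let $\Gamma$ be an infinite interpolation sequence. By Lemma \ref{dual}, every end is admissible and the functions $f_\gamma$ exist. Proposition \ref{borderprop}, Proposition \ref{nec} and Lemma \ref{germ} then give (i), (ii) and (iii).

For (iv), suppose that $Y$ is compact and every $\nu_P$ is finite. Near each puncture, $f_\gamma$ vanishes on $\Gamma$ and has finite norm. It is therefore a meromorphic section of $L_\Gamma$ on $Y$, whose only pole is a simple pole at $\gamma$. Let $\eta\in H^0(Y,T_Y^*\otimes L_\Gamma^{-1})$. The meromorphic $1$-form $f_\gamma\eta$ has at most one pole, and that pole is simple. By the residue theorem it has no pole, so $\eta(\gamma)=0$. Thus $\eta$ has infinitely many zeros on the compact surface $Y$, and $\eta\equiv0$. By duality, $H^1(Y,L_\Gamma)=0$.

\subsection{Sufficiency}

Assume (i)--(iv). By Propositions \ref{borderprop} and \ref{suff}, every end is admissible. By Lemma \ref{glue}, it remains to choose the functions $E_W$ so that $H^1(S,L)=0$.

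If $X$ has a border, then $S$ is non-compact and any choice will do. If $Y$ is compact and some $\nu_P=+\infty$, then \eqref{degree} lets us choose the $n_P$ so that $\deg L>2g-2$. In the remaining case we take $L=L_\Gamma$ and use (iv). Theorem \ref{main} is proved. \qed

\begin{rmk}
Every global section of one of the bundles $L$ is an element of $\sh^p$ that vanishes on $\Gamma$. Non-zero sections exist when $S$ is non-compact or $\deg L$ is large. In the remaining case the elements of $\sh^p$ vanishing on $\Gamma$ form the space $H^0(Y,L_\Gamma)$. So, by Riemann--Roch, an infinite interpolation sequence is complete if and only if $Y$ is compact, every $\nu_P$ is finite, and $\deg L_\Gamma=g-1$. \red
\end{rmk}

\section{Remarks on sequences of critical density}\label{examples}

\begin{ex}\label{ex1}
On $P$, let $\psi=p(x^2/2+tx)$, and let $\Gamma$ have one point on each circle $x=j$, $j=1,2,\dots$. (For $t=0$ this is essentially the configuration of \cite{BL}.) Then $D_P^+=1$ and $\Phi(x)=t+x-\lfloor x\rfloor$, so $\Phi_R^\pm=t+\frac12$ for integer $R$. By \eqref{uniform}, (F) holds if and only if $t\notin\frac12+\Z$. On $X=\D^*$ these weights can be extended so as to differ by multiples of the harmonic function $\log|z|$. The same sequence, with the same curvature, is then interpolating for some values of $t$ and not for others. \red
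\end{ex}

\begin{ex}
Keep the weight of Example \ref{ex1}, but place the points on the circles $x-\sqrt x=j$. Then $\Phi\to+\infty$, so $\Gamma$ falls short of the critical count by an unbounded amount. However, for integer $R$ we have $\Phi_R^\pm(s)=\sqrt s+t+\frac12+o(1)$ as $s\to\infty$. So \eqref{uniform} fails, and $\Gamma$ is not interpolating for any $t$. \red
\end{ex}

\begin{ex}
Let $s_j=j^2$. Take a radial weight on $P$ with $\Psi_0'(0)=\frac12$, such that $\Psi_0''$ is the sum of the translates to the $s_j$ of a smooth bump of mass $1$ supported in $[-\frac12,\frac12]$. Let $\Gamma$ have one point on each circle $x=s_j$. Then $\Phi=\frac12$ away from the $s_j$, so (F) holds, and hence so does (iii). Here the curvature vanishes on arbitrarily long cylinders, and (P+) fails. \red
\end{ex}

\begin{ex}
Let $X$ be a torus with one puncture, and take $\psi$ and $\Gamma\subset P$ as in Example \ref{ex1} with $t=1$. Then $\deg L_\Gamma=\nu_P=1$, so $L_\Gamma\cong\co(\zeta_0)$ for a unique $\zeta_0\in Y$. By Abel's theorem, rotating one point of $\Gamma$ along its circle moves $\zeta_0$, so we may arrange that $\zeta_0\in X-\Gamma$. For $\zeta\in X-\Gamma$, the set $\Gamma\cup\{\zeta\}$ satisfies (i) and (F), and its bundle is $\co(\zeta_0-\zeta)$. It is therefore interpolating exactly when $\zeta\ne\zeta_0$. So (iv) cannot be replaced by a condition on the degree. \red
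\end{ex}

\begin{ex}\label{fock}
Consider the small Fock space of entire functions $f$ with $fe^{-\alpha(\log^+|z|)^2}\in L^p(\C)$, where $\alpha>0$ and $0<p<\infty$. Near infinity, $x=\log|z|$ and $\psi=p\alpha x^2-2x$. Up to an integer constant, which does not affect (F), the flux is
\[
\Phi(x)=2\alpha x-\frac2p-\#\{\gamma\in\Gamma\ ;\ |\gamma|\le e^x\}.
\]
On the Riemann sphere, (iv) means $\deg L_\Gamma\ge-1$. Hence an infinite closed discrete set $\Gamma\subset\C$ is interpolating if and only if it is uniformly separated in the cylindrical metric near infinity, this function $\Phi$ satisfies (F), and
\[
\int_0^\infty\exp\Big(-p\int_0^x(1+\Phi(s))\,ds\Big)dx<\infty.
\]
The complete interpolating sequences of \cite{BDHK,Om,Mi} are those for which $\deg L_\Gamma=-1$. \red
\end{ex}

\end{document}
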